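\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title{Parikh Automata in Logarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Parikh automata (PA) can be determinized on bounded languages, but not in
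  general. We show that every PA language nevertheless lies in nonuniform
  $\NC$, and so has deterministic branching programs of width five and
  polynomial length. The bound is tight. It is obtained by finding, in
  logarithmic depth, a path of prescribed weight in a graph of bounded width.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.} Regular languages have Boolean circuits of logarithmic
depth, and some of them are complete for the resulting class
$\NC$~\cite{barrington}. Nondeterminism plays no part in this statement, since
finite automata can be determinized. For an extension of finite automata that
cannot be determinized, it is natural to ask whether nondeterminism makes the
languages harder to recognize. We answer this question for automata that
count.

\paragraph{Context.} A Parikh automaton (PA)~\cite{kr} adds up vectors along a
run and tests the total against a semilinear set. Its languages are those of
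Ibarra's one-way reversal-bounded counter machines~\cite{ibarra,kr,affine}.
Deterministic PA are strictly weaker than PA, although Cadilhac, Finkel and
McKenzie~\cite{bounded} proved that the two models agree on bounded languages.
Cadilhac, Krebs and McKenzie~\cite{ckm} then placed the languages of
\emph{unambiguous} PA in $\NC$.

\paragraph{Counting runs.} The classical bound for unrestricted PA is
$\mathrm{NL}$~\cite{gurari}. The best earlier bound we know of comes from
counting the runs that have a given total. This is a $\#\NC$
computation~\cite{cmtv}, an instance of the solution histograms of Elberfeld,
Jakoby and Tantau~\cite{ejt}. It can therefore be done in logarithmic
space~\cite{cdl}, and in Boolean depth $O(\log n\log^*n)$ by a 1985 theorem of
Jung~\cite{jung}. Whether all of $\#\NC$ has logarithmic depth is a
long-standing open problem.

\paragraph{Our contribution.} We prove that every PA language is in nonuniform
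$\NC$ (Theorem~\ref{thm:main}). Hence every PA, bounded or not, can be made
deterministic and stripped of its counters, provided that it may reread its
input as a branching program does. The underlying result is that paths of
prescribed weight can be found in logarithmic depth in layered graphs of
bounded width with polynomial weights (Theorem~\ref{thm:paths}). The proof does
not count all runs. It uses additive combinatorics to select a family of runs
that still attains every total and that is described by an expression with few
alternations.

\section{Preliminaries}

Throughout, $n$ is a sufficiently large power of two and $\lambda=\log_2n$. We
write $x^+$ for $\max(x,0)$. For a real $x$, we let $\fr{x}\in(-1/2,1/2]$ be its
residue modulo~$1$, and $\|x\|=|\fr{x}|$. We put $P=n^5$, and call the elements
of $\frac1P\mathbb Z/\mathbb Z$ \emph{characters}. For a set $S$ of integers,
$sS$ is the set of sums of $s$ elements of $S$, repetitions allowed.

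By $\NC$ we mean nonuniform Boolean circuits of fan-in two, polynomial size and
depth $O(\log n)$. Such circuits can count, search through polynomially many
candidates, and compute any function of $O(\lambda)$ bits. Iterated sums,
iterated products, division and Chinese remaindering have depth logarithmic in
the length of their input~\cite{bch}.

We remove randomness by Adleman's argument~\cite{adleman}. Suppose that a
randomized $\NC$ circuit lists only valid objects, and meets each of
$2^{n^{O(1)}}$ requirements with probability at least $1/2$. Then polynomially
many copies of it, with suitably fixed random bits, together meet all the
requirements.

We use two further classical results. The \emph{sunflower lemma}~\cite{er}
states that among more than $s!(K-1)^s$ sets of size $s$, there are $K$ whose
pairwise intersections all coincide. The \emph{isolation lemma}~\cite{mvv}
states that if $N$ elements receive independent uniform weights in
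$\{1,\dots,2N\}$, then a given nonempty family of subsets has a unique lightest
member with probability at least $1/2$.

A \emph{graph of width $w$} has layers $0,\dots,n$, each with at most $w$
vertices. Edges go from a layer to the next and have weights in
$\{0,\dots,n\}$; parallel edges have distinct weights. By padding, results
about such graphs extend to all lengths and weights polynomial in $n$. The
width is fixed, and implied constants may depend on it. The \emph{dyadic}
intervals are $[0,n]$ and, recursively, the two halves of each dyadic interval
of length at least two.

A \emph{path on} an interval $v=[p,q]$ leads from layer $p$ to layer $q$. A
\emph{flow on $v$} is a multiset of edges that is a sum of paths on $v$. Its
weight is written $\wt(g)$, and its \emph{boundary} consists of the multiset of
starts and the multiset of ends of these paths. Two flows are
\emph{equivalent}, written $g\sim g'$, if they have the same boundary and the
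same weight. We say that $f$ \emph{$N$-dominates} $g$ if $g+g'\sim Nf$ for some
flow $g'$. This remains true when $N$ increases.

An \emph{$r$-boundary} $\partial$ is a boundary with $r$ distinct starts and
$r$ distinct ends. Once $\partial$ is given, a flow with boundary $N\partial$
is said to have \emph{order} $N$, and a flow of order one is a \emph{tuple}.
A regular bipartite multigraph is a union of perfect matchings, so a flow of
order $N$ is a sum of $N$ tuples. An \emph{$r$-linkage} is a sum of $r$
vertex-disjoint paths.

\section{Parikh automata are in $\NC$}

We use the following presentation of PA, which defines the same
languages~\cite{affine}.

\begin{definition}[Constrained automaton~\cite{affine}]
  A \emph{constrained automaton} consists of a nondeterministic finite
  automaton $A$ with transitions $t_1,\dots,t_d$ and a semilinear set
  $C\subseteq\mathbb N^d$. It accepts a word if, for some accepting run of $A$
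  on that word, the vector counting the occurrences of $t_1,\dots,t_d$ belongs
  to $C$.
\end{definition}

\begin{theorem}\label{thm:main}
  Every PA language is in $\NC$.
\end{theorem}
\begin{proof}
  Let $(A,C)$ be a constrained automaton. The runs of $A$ on a word of length
  $m$ are the paths of a layered graph whose width is the number of states.
  Give weight $(m+1)^{i-1}$ to the copies of $t_i$. The weight of a path then
  encodes its vector of counts, and is polynomial in $m$. By
  Theorem~\ref{thm:paths} below, we can test in parallel every initial state,
  every final state and every vector of $C\cap[0,m]^d$.
\end{proof}

Barrington's theorem~\cite{barrington} and the equivalence between PA and
counter machines give:

\begin{corollary}
  The language of a PA, or of a nondeterministic one-way reversal-bounded
  counter machine, has deterministic branching programs of width five and
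  polynomial length.
\end{corollary}

Theorem~\ref{thm:main} is tight, as some regular languages are $\NC$-complete.

\section{Expressions and distances}

Our circuits rely on two procedures. The first evaluates expressions with few
alternations.

\begin{definition}[Expression]
  An \emph{expression} is a rooted tree whose inner nodes are \emph{unions} or
  \emph{sums}, of any positive fan-in. A leaf is either void or carries an
  object of nonnegative integer weight, such as a number or a multiset of edges.
  A \emph{derivation} starts at the root, keeps one child of each union and all
  children of each sum, and reaches no void leaf. It yields the sum of the
  objects that it reaches.
\end{definition}

An expression is given to a circuit as the list of its root-to-leaf branches.
In products of matrices of expressions, union and sum play the roles of
addition and multiplication. Written as a balanced tree, a product of $s$
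matrices of bounded dimension adds $O(\log s)$ to the depth and uses each entry
$s^{O(1)}$ times.

\begin{lemma}\label{lem:expr}
  Given an expression of depth $O(\lambda/\log\lambda)$, with polynomial size
  and weights, and an integer $m$, one can find in $\NC$ a derivation of weight
  $m$ if there is one.
\end{lemma}
\begin{proof}
  Let there be $N$ leaves, hence at most $2^N$ derivations. Read unions as
  additions, sums as multiplications, void leaves as $0$, and a leaf of weight
  $x$ as $2^{(N+1)x}$. In base $2^{N+1}$, the digits of the value count the
  derivations of each weight. The value has polynomially many bits, so it
  suffices to compute it modulo primes of $O(\lambda)$ bits.

  Define fixed trees $U(D,a)$ of depth $D$ as follows. For $D>0$ and each
  $0\le s\le a$, the root has a group of $2^{s+1}$ children equal to
  $U(D-1,a-s)$. A tree of depth at most $D$ with at most $2^a$ leaves embeds in
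  $U(D,a)$, since fewer than $2^{s+1}$ children of its root have a number of
  leaves in $(2^{a-s-1},2^{a-s}]$. The addresses of all nodes under this
  embedding are obtained in parallel, by counting branches.

  Adding or multiplying the residues in group $s$ takes depth
  $O(s+\log\lambda)$, and combining the groups takes depth $O(\log\lambda)$.
  Along a branch, the values of $s$ add up to at most $a=O(\lambda)$. The total
  depth is thus $O(a+D\log\lambda)=O(\lambda)$.

  This decides whether a derivation exists. To find one, append random
  secondary weights to the leaves as low-order digits, and determine the least
  secondary weight of a derivation of weight $m$. With probability at least
  $1/2$, a single derivation attains it. Its leaves are those which, when made
  void, destroy this minimum. We check the result and remove the randomness.
\end{proof}

The second procedure computes distances. It uses on-line arithmetic with
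redundant digits~\cite{online}.

\begin{lemma}\label{lem:dist}
  Distances in a graph of bounded width, with integer edge costs of polynomial
  absolute value, can be computed in $\NC$.
\end{lemma}
\begin{proof}
  Give missing edges a large cost. A distance is then a $(\min,+)$-formula of
  fan-in two, whose leaves all lie at the same depth $O(\lambda)$ and are bounded
  in absolute value by some $M=n^{O(1)}$. Represent a value $x$ at height $h$ by
  integers $a_0,\dots,a_m$ with $|a_i-2^ix/(4^hM)|\le1$. Store them as the digits
  $a_0,a_1-2a_0,a_2-2a_1,\dots$, which lie in $[-3,3]$. Some $m=O(\lambda)$
  suffices to recover the value at the root.

  If $(a_i)$ and $(a_i')$ represent the inputs of a gate $\circ\in\{\min,+\}$,
  then the integers nearest to $(a_i\circ a_i')/4$ represent its output. The
  output digits are determined by these integers modulo $8$, hence by $a_i$ and
  $a'_i$ modulo $32$ and the sign of $a_i-a_i'$. A finite automaton reading the
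  input digits can maintain this information, because the sign is fixed once
  $|a_i-a_i'|\ge7$. So each gate is a letter-to-letter transducer, and the
  $i$-th digit and state at height $h$ are computed in depth $O(h+i)$.
\end{proof}

\section{Paths of prescribed weight can be found in $\NC$}

For $1\le r\le w$, put $j_r=\lfloor\lambda^{1/8^{w-r}}\rfloor$.

\begin{theorem}\label{thm:paths}
  Fix $w$. Given a graph of width $w$, two vertices and an integer $m$, one can
  find in $\NC$ a path of weight $m$ between these vertices if there is one.
\end{theorem}
\begin{proof}
  We may assume that the vertices lie in layers $0$ and $n$. We argue by
  induction on $w$. For $w=1$ the paths form a sum of unions, and
  Lemma~\ref{lem:expr} applies. Let $w\ge2$ and $j=j_1$.

  Call a path \emph{$K$-rigid} if all the paths that it $K$-dominates have the
  same weight as it does. We rely on two facts, proved below. By
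  Proposition~\ref{prop:dom} with $r=1$, for some $K=n^{O(1/j)}$ we can list
  paths on each dyadic interval so that every path on that interval
  $K$-dominates a listed one. In particular, every $K$-rigid path is equivalent
  to a listed one. By Lemma~\ref{lem:rigid}, if a solution exists, then some
  solution is $K$-rigid on all dyadic intervals except $t_0=n^{O(1/j)}$ of them.

  Let $F(v)$ be the matrix, indexed by endpoints, of the unions of the paths
  listed on $v$. When $v$ has length one, include all edges. Put $E(v,t)=F(v)$
  if $t=0$ or $v$ has length one. Otherwise, let $u$ range over the dyadic
  intervals $j$ levels below $v$, or over those of length one if $v$ is too
  short. The interval $v$ is partitioned into $u$ and the at most $j$ siblings
  $u'$ met on the way down to $u$. Form the product, from left to right, of
  $E(u,t)$ and the $E(u',\lfloor t/2\rfloor)$. Let $E(v,t)$ be the union of
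  $F(v)$ and all these products.

  If a path has at most $t$ nonrigid dyadic intervals inside $v$, then $E(v,t)$
  derives an equivalent path: choose $u$ by always descending into the half that
  contains more of them. Each step of the recursion descends $j$ levels, halves
  $t$, or stops. So a branch of $E([0,n],t_0)$ takes $O(\lambda/j)$ steps. Each
  step adds $O(\log j)$ to the depth and multiplies the size by $2^{O(j)}$.
  Hence Lemma~\ref{lem:expr} applies.
\end{proof}

\begin{lemma}\label{lem:rigid}
  Let $K\ge2$. Every path on $[0,n]$ is equivalent to one that is $K$-rigid on
  all but $(K\lambda)^{O(1)}$ dyadic intervals.
\end{lemma}
\begin{proof}
  List the weights of a path on the dyadic intervals, longer intervals first.
  Among the equivalent paths, choose $\pi$ for which this list is
  lexicographically greatest. Put $s=\lceil K\log_2(2n^2+1)\rceil$, and suppose
  that $\pi$ is nonrigid on $2Ks^2$ intervals of the same length. Each such
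  interval $u$ carries $K$ paths with the same ends as $\pi$ on $u$, whose
  weights differ from that of $\pi$ by numbers $\delta_{u,i}$,
  $i\in\mathbb Z/K\mathbb Z$. These numbers add up to zero and are not all zero.

  Classify the sets $S$ of $s$ such intervals by the vector
  $(\sum_{u\in S}\delta_{u,i})_i$. There are at least $(2Ks)^s$ sets and at most
  $2^s$ classes, so some class contains a sunflower with $K$ members. Removing
  their common part leaves disjoint nonempty sets $S_i$,
  $i\in\mathbb Z/K\mathbb Z$, with the same vector.

  For $a\in\mathbb Z/K\mathbb Z$, obtain $\pi_a$ from $\pi$ by using path number
  $i+a$ on the intervals of $S_i$, for every $i$. The weight changes by
  $\sum_{u\in S_0}\sum_i\delta_{u,i}=0$. On the dyadic intervals at least as long
  as those considered, the weights of the $\pi_a$ average to those of $\pi$, and
  they do not all agree with them. So some $\pi_a$ is lexicographically greater
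  than $\pi$, a contradiction. There are $\lambda+1$ lengths, and the lemma
  follows.
\end{proof}

\section{Dominated flows can be listed in $\NC$}

It remains to prove the following statement.

\begin{proposition}\label{prop:dom}
  Let $w\ge2$ and $1\le r\le w$, and assume Theorem~\ref{thm:paths} for width
  $w-1$. There is $N_r=n^{O(1/j_r)}$ for which the following can be done in
  $\NC$. Given a graph $G$ of width $w$, list flows on each dyadic interval so
  that every $r$-linkage on that interval $N_r$-dominates a listed flow with the
  same boundary.
\end{proposition}

We argue by downward induction on $r$. A $w$-linkage is a sum of perfect
matchings, chosen independently between consecutive layers. So
Lemma~\ref{lem:expr} settles the case $r=w$, with $N_w=1$. From now on, let
$r<w$, put $j=j_r$, and assume the proposition for $r+1$.

Here is the plan. Given a linkage $f$, unknown to the circuit, we maintain edge
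costs for which $f$ is nearly optimal. Where no cheap $(r+1)$-linkage exists,
duality locates $r$ vertices of $f$, and the problem splits into a sum. Where
one exists, the induction provides a cheap path, and with it an approximate
description of the weights of all cheap tuples. Then either $f$ dominates these
tuples, or a character refines the costs. After at most $j$ rounds, $f$
dominates everywhere. Performing the rounds in sequence would take depth
$j\lambda$. We avoid this by showing that a whole sequence of rounds can be
decoded in parallel from $O(\lambda)$ bits.

\paragraph{A separation lemma.} The next lemma is an analogue of Farkas' lemma
in which characters replace linear forms. It combines two standard devices,
dissociated sets~\cite{chang} and a Fourier estimate of a
probability~\cite{halasz}.

\begin{lemma}\label{lem:farkas}
  Let $n^{-1/2}\le\varepsilon\le1/2$. There is
  $N=(\lambda/\varepsilon)^{O(1)}$ such that every set $X$ of integers in
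  $[-n^3,n^3]$ satisfies one of the following:
  \begin{compactenum}[(i)]
  \item for every $x\in X$, the number $-x$ is a sum of fewer than $N$ elements
    of $X$;
  \item for some character $\theta$, the number $\mu=\max_{x\in X}\|\theta x\|$
    satisfies $0<\mu\le\varepsilon$, and $\fr{\theta x}\ge-\varepsilon\mu$ for
    all $x\in X$.
  \end{compactenum}
\end{lemma}
\begin{proof}
  Assume $X\not\subseteq\{0\}$, since otherwise (i) holds. Let
  $\{x_1,\dots,x_d\}\subseteq X$ be a maximal set with distinct subset sums, so
  that $d=O(\lambda)$. By maximality, each $x\in X$ is a combination of the $x_i$
  with a coefficient vector $\bar x\in\{-1,0,1\}^d$. We take unit vectors for the
  $x_i$ themselves. Put $\eta=\varepsilon^2/(16d^2)$, and let $\Gamma$ be the set
  of reals $\theta$ with $\|\theta x_i\|\le\eta$ for all $i$. For
  $\theta\in\Gamma$, put $\bar u_\theta=(\fr{\theta x_i})_i$. Then
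  $\fr{\theta x}=\bar u_\theta\cdot\bar x$, and this has absolute value at most
  $d\eta$. Let $V$ be the span of the $\bar u_\theta$.

  Suppose first that some $\bar u\in V$ has $\max_x|\bar u\cdot\bar x|=1$ and
  $\min_x\bar u\cdot\bar x\ge-\varepsilon/4$. Write $\varepsilon\bar u/2$ in a
  basis of $V$ made of vectors $\bar u_\theta$, and round the coefficients to
  integers. Take the same integer combination of the corresponding reals, and
  round it to a character $\theta$. Then $\fr{\theta x}$ differs from
  $\varepsilon\bar u\cdot\bar x/2$ by at most
  $d^2\eta/2+n^3/P\le\varepsilon^2/16$. So $\varepsilon/4\le\mu\le\varepsilon$
  and $\fr{\theta x}\ge-\varepsilon^2/4$, which gives (ii).

  Otherwise, every $\bar u\in V$ has
  $\min_x\bar u\cdot\bar x\le-\frac\varepsilon4\max_x|\bar u\cdot\bar x|$. Let
  $x\in X$, $M=\lceil\lambda/\eta^3\rceil$ and $\bar z=\bar x+M(1,\dots,1)$. We
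  have $|\bar u\cdot\bar z|\le(M+1)d\max_{y\in X}|\bar u\cdot\bar y|$. By convex
  separation in $V$, there are reals $\nu_y\ge0$ of sum $4(M+1)d/\varepsilon$
  such that $\bar z+\sum_{y\in X}\nu_y\bar y$ is orthogonal to $V$. By
  Carath\'eodory's theorem, we may take at most $d+1$ of them nonzero. The
  integer
  \[
    m=x+M\sum_ix_i+\sum_y\lfloor\nu_y\rfloor y
  \]
  thus satisfies $\|\theta m\|\le(d+1)d\eta\le1/6$ for all $\theta\in\Gamma$.

  Let $\xi_1,\dots,\xi_d$ be independent binomial variables with parameters
  $(2M,1/2)$. Then
  \[
    \Pr\Bigl[m+\sum_i(\xi_i-M)x_i=0\Bigr]
    =\int_{-1/2}^{1/2}\cos(2\pi\theta m)\prod_i\cos^{2M}(\pi\theta x_i)\,d\theta .
  \]
  The integrand is nonnegative on $\Gamma$, and it is at least $1/4$ when
  $|\theta|\le\eta/(Mdn^3)$. Outside $\Gamma$, its absolute value is at most
  $\exp(-M\eta^2)\le\exp(-\lambda/\eta)$. The integral is therefore positive.
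  Hence $x+\sum_i\xi_ix_i+\sum_y\lfloor\nu_y\rfloor y=0$ for some
  $0\le\xi_i\le2M$, which gives (i).
\end{proof}

\paragraph{Catalogues.} From each flow listed for $r+1$, extract one path by
always following the first available edge. This is a composition of maps on a
bounded set, so it is in $\NC$. We call these paths \emph{guides}. Put
$\ell=r(\lambda+1)+1$.

\begin{lemma}\label{lem:cat}
  For each dyadic $v$ and $r$-boundary $\partial$ on $v$, one can compute in
  $\NC$ a set $\cT(v,\partial)$ of tuples, each split into paths, and a set
  $\cW(v,\partial)$ of weights of flows of order $\ell$, such that:
  \begin{compactenum}[(i)]
  \item for every guide $\rho$ on $v$, every tuple $g$ and every edge $z$ of $g$,
    some tuple of $\cT(v,\partial)$ passes through $z$ and is equivalent to a
    tuple contained in $g+r\rho$;
  \item $\wt(g)+(\ell-1)\wt(g_0)\in\cW(v,\partial)$ for every tuple $g$ and every
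    $g_0\in\cT(v,\partial)$.
  \end{compactenum}
\end{lemma}
\begin{proof}
  A \emph{detour} of a path $\rho$ is a path, between any two layers of $v$,
  whose inner vertices avoid $\rho$. Theorem~\ref{thm:paths} for width $w-1$
  provides a representative detour for each feasible choice of ends and weight.
  Call a tuple \emph{$\rho$-simple} if each of its paths consists of at most
  seven pieces, each a representative or a segment of $\rho$. These tuples can be
  listed in $\NC$. Let $\cT(v,\partial)$ consist of those obtained from all
  guides.

  To \emph{shortcut} a path that meets $\rho$, replace its part between the first
  and the last meeting by the segment of $\rho$. For (i), shortcut the paths of
  $g$, treating the two sides of $z$ separately, and replace the remaining
  detours by their representatives.

  For (ii), take $g_0\in\cT(v,\partial)$ and let $\rho$ be its first path. For a
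  dyadic $u\subseteq v$, consider the detours with both ends on $\rho$ for which
  $u$ is the smallest dyadic interval containing their layers. Let $\Delta_u$
  consist of $0$ and the changes of weight caused by substituting one of these
  detours into $\rho$. Put into $\cW(v,\partial)$ the sumsets
  \[
    \wt(g_1)+(\ell-1)\wt(g_0)+r\sum_u\Delta_u,
  \]
  for all such $g_0$ and all $\rho$-simple $g_1$. They are computable by
  Lemma~\ref{lem:expr}. The detours removed when one path is shortcut belong to
  distinct $u$, which gives (ii). Conversely, detours belonging to distinct $u$
  of the same length can be substituted into one copy of $g_0$. So every element
  of $\cW(v,\partial)$ is the weight of a flow of order $\ell$.
\end{proof}

\paragraph{Frames.} Let $J$ and $B$ be the least powers of two with
$J\ge N_{r+1}\lambda^{4j}$ and $B\ge P^{3/j}$. For $0\le k\le j+2$, put
\[
  b_k=J^{7(j+2-k)},\qquad \sigma_k=b_0^{\,k}/B^4 .
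\]
Since $j^8\le j_{r+1}\le\lambda$, we have $j^3\log J=o(\lambda)$. Hence
$b_0^{\,j+2}\le B=n^{O(1/j)}$ and $B^{-4}\le\sigma_k\le B^{-3}$. Also,
$P\sigma_k$ is an integer, and $J$ exceeds any fixed power of $\lambda$.

For the analysis, fix an $r$-linkage $f$ on a dyadic interval $v_0$. On a
subinterval $v$, we write $f$ for its restriction and $\partial_v$ for the
boundary of this restriction. Tuples and orders on $v$ refer to $\partial_v$,
and $\cT,\cW$ stand for $\cT(v,\partial_v),\cW(v,\partial_v)$. A flow $g$ of
order $N$ has \emph{deviation} $\dev(g)=\wt(g)-N\wt(f)$. It extends to any
larger interval by $N$ copies of $f$, with the same deviation.

\begin{definition}[Frame]
  Let $H$ be a subgraph on $v$ containing $f$, with real edge costs $c$, and let
  $\Theta$ be a character. The \emph{excess} of a flow $g$ of order $N$ is
  $e(g)=c(g)-Nc(f)$ if $g$ lies in $H$, and $\infty$ otherwise. We say that
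  $(H,c,\Theta)$ is a \emph{frame of level $k$}, where $1\le k\le j+1$, if:
  \begin{compactenum}[(F1)]
  \item $e(g)\ge-2k$ for every tuple $g$;
  \item $\sigma_ke(g)\equiv\Theta\dev(g)\pmod1$ for every tuple $g$ in $H$;
  \item if $g\sim g'$ have order at most $J$ and $e(g)\le b_k$, then
    $e(g')=e(g)$.
  \end{compactenum}
  The frame is \emph{anchored} on $v$ if every edge of a tuple of excess at most
  $b_k/J^5$ lies on a tuple of $\cT$ of excess at most $2b_k/J^5$.
\end{definition}

For example, $(G,0,0)$ is a frame of level $1$. Extension by $f$ preserves the
excess, so a frame restricts to a frame on any subinterval. Adding differences
of vertex potentials to $c$ also preserves the excess. Take an optimal dual
solution of the $r\times r$ assignment problem on the distances from starts to
ends, and propagate it from the starts by shortest paths. The reduced costs are
nonnegative on all edges that lie on tuples, and a cheapest tuple has cost
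zero. Then $c(f)\le2k$ by (F1). We call such costs \emph{normalized}.

The next lemma turns a character into edge costs.

\begin{lemma}\label{lem:lin}
  There is a constant $\kappa\ge1$ with the following property. Take a frame of
  level $k$ with normalized costs, a number $a\ge2k$, and a set $\cA$ of tuples
  of excess at most $a$, whose union $H'$ contains $f$. Call a tuple in $H'$
  \emph{small} if its excess is at most $\kappa a$. For a character $\theta$, let
  $|\theta|$ be the maximum of $\|\theta\dev(h)\|$ over the small tuples $h$. Let
  $\beta\ge a$.
  \begin{compactenum}[(i)]
  \item A path in $H'$ of cost at most $\beta$, between any two layers, is
    contained in a flow in $H'$ of order $O(1)$ and cost $O(\beta)$.
  \item A tuple $g$ in $H'$ is a signed sum of at most $\kappa(1+e(g)^+/\beta)$
    tuples in $H'$. Those added have excess at most $\kappa\beta$, and those
    subtracted are small.
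  \item If $|\theta|\le1/\lambda$, there are costs $c_\theta$ on $H'$ whose excess
    function $e_\theta$ satisfies $e_\theta(h)=\fr{\theta\dev(h)}$ for all small
    $h$. They are multiples of $1/P$ in $[-1/2,1/2]$. When $\cA\subseteq\cT$, they
    are computable in $\NC$ from $\cA$ and $\theta$.
  \end{compactenum}
\end{lemma}
\begin{proof}
  Split each tuple of $\cA$ into paths, and let $g_0$ be the first tuple. For
  each path of $g_0$, add to $H'$ a \emph{return arc} from its end to its start.
  In sums of edges and in weights, this arc counts as minus that path. Any tuple
  $g$ forms, with the return arcs, at most $r$ closed walks of total $g-g_0$.
  When $g\in\cA$, we call these closed walks \emph{loops}.

  Every arc lies on a loop, so two vertices of a connected component are linked
  by a chain of intersecting loops. Every loop contains a return arc, and in a
  shortest chain each return arc lies on at most two loops. So any vertex can be
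  reached from any other in its component in $O(r^2)$ \emph{steps}, a step being
  a return arc or a subpath of a path of $\cA$. Choose a root in each component.
  For each vertex $x$, choose the first such walks $\alpha_x$ from the root to
  $x$ and $\omega_x$ from $x$ to the root. When $\cA\subseteq\cT$, there are
  polynomially many candidates for them.

  Tuples of $\cA$ cost at most $2a$, so the ordinary edges of $\alpha_x$ and
  $\omega_x$ cost $O(a)$. A closed walk with $m$ return arcs equals $h-mg_0$ for
  a flow $h$ in $H'$ of order $m$. This flow contains the ordinary edges of the
  walk and costs at most $2ma$ more than they do. For a path $\pi$ from $x$ to
  $x'$, the closed walk $\alpha_x\pi\omega_{x'}$ proves (i).

  For (ii), note that $c(g)\le e(g)+a$ and that each edge costs at most $2a$. Cut
  the closed walks of $g-g_0$ into $O(1+e(g)^+/\beta)$ walks $\pi$ whose ordinary
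  edges cost at most $3\beta$. If $\pi$ leads from $x$ to $x'$, then
  \[
    g-g_0=\sum_\pi\bigl(\alpha_x\pi\omega_{x'}-\alpha_{x'}\omega_{x'}\bigr).
  \]
  Write each closed walk as $h-mg_0$ and split $h$ into tuples. This proves (ii)
  and fixes $\kappa$.

  For (iii), given a walk $\pi$ from $x$ to $x'$, put
  $\gamma(\pi)=\fr{\theta\wt(\alpha_x+\pi-\alpha_{x'})}$. Let $c_\theta$ be the
  restriction of $\gamma$ to single edges. Suppose that $\pi$ has at most $r$
  return arcs and that its ordinary edges cost $O(a)$. By the above and (ii),
  $\alpha_x\pi\omega_{x'}-\alpha_{x'}\omega_{x'}$ is a signed sum of $O(1)$ small
  tuples, with as many added as subtracted. Its weight is the signed sum of their
  deviations, so $\gamma(\pi)=O(|\theta|)$.

  Now $\gamma$ is additive modulo $1$, and the last bound holds for every arc and
  every prefix of $\pi$. So $\gamma$ is exactly additive along $\pi$. For a small
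  $h$, the sum of $\gamma$ over $h$ and the return arcs is therefore
  $O(|\theta|)$, and it is congruent to $\theta(\wt(h)-\wt(g_0))$. Subtracting the
  same sum for $f$ gives (iii).
\end{proof}

By (ii) with $\beta=a$, an excess function on $H'$ is determined by its values
on small tuples. In the situation of (iii), every tuple $g$ in $H'$ thus
satisfies
\begin{equation}\label{eq:lin}
  e_\theta(g)\equiv\theta\dev(g)\pmod 1,\qquad
  |e_\theta(g)|\le\kappa|\theta|\,(1+e(g)^+/a).
\end{equation}

\paragraph{Cutting an interval.} A \emph{scheme} for $(v,\partial)$ is an
expression of polynomial size and depth $O(\log\lambda)$ in which some leaves
are \emph{variables} $(u,\partial')$, with $u\subseteq v$ dyadic and $\partial'$
an $r$-boundary on $u$. Each variable occurs $\lambda^{O(1)}$ times. The
variables of a derivation have nonoverlapping intervals. When they are replaced
by tuples with the indicated boundaries, the derivation must yield a flow with
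boundary $\partial$.

A scheme for $(v,\partial_v)$ is \emph{good} for a frame if it has a derivation
with two properties. First, all its variables are of the form $(u,\partial_u)$,
with the frame anchored on $u$. Second, replacing them by the restrictions of
$f$ yields a flow equivalent to $f$.

\begin{lemma}\label{lem:cut}
  Given $v$, $\partial$, $k$, and a subgraph $H$ with polynomially bounded costs
  $c$ that are multiples of $1/(P\sigma_k)$, a randomized $\NC$ circuit computes
  a scheme for $(v,\partial)$. If $\partial=\partial_v$ and $(H,c,\Theta)$ is a
  frame of level $k$, the scheme is good with probability at least $1/2$.
\end{lemma}
\begin{proof}
  We describe the construction for a frame. Whenever one of its steps is
  impossible, the circuit outputs a void leaf. Using Lemma~\ref{lem:dist},
  normalize the costs and compute the union $H'$ of the tuples of cost at most
  $\beta=b_k/J^6$. It contains $f$. For a dyadic $u\subseteq v$, let $\mu(u)$ be
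  the maximum of $\beta|\tau|-c(\tau)$ over the sets $\tau$ of disjoint paths on
  $u$ in $H'$. Call $u$ \emph{wide} if $\mu(u)>(r+\frac12)\beta$, and
  \emph{narrow} otherwise. Dyadic subintervals of wide intervals are wide.

  \emph{The frame is anchored on every wide $u$.} There is an $(r+1)$-linkage
  $\tau$ on $u$ in $H'$ of cost at most $w\beta$. By Lemma~\ref{lem:lin}(i), it is
  contained in a flow $h$ on $v$ of order $O(1)$ and cost $O(\beta)$. By
  induction, $\tau'+g\sim N_{r+1}\tau$ for a listed flow $\tau'$ and some flow
  $g$. Substitute $\tau'+g$ for $N_{r+1}\tau$ in $N_{r+1}h$. By (F3), the
  resulting flow lies in $H$ and has the same cost. So the guide $\rho$ extracted
  from $\tau'$ lies in $H$, and $rc(\rho)=O(N_{r+1}\beta)\le b_k/J^5$. Anchoring
  now follows from Lemma~\ref{lem:cat}(i) and (F3).

  \emph{Each minimal narrow $u$ yields a cut.} In $H'$ restricted to $u$, replace
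  each vertex $x$ by an arc $x_{\rm in}\to x_{\rm out}$ of capacity one. Connect a
  source to the first layer, and the last layer to a sink. Add an arc of cost
  $-\beta$ from the sink to the source. The other new arcs cost zero, and only the
  vertex arcs have finite capacity. A minimum-cost circulation has cost $-\mu(u)$.
  Let $\varphi$ be the distance from the source in its residual network, truncated
  at $\beta$. By complementary slackness:
  \begin{compactitem}
  \item $0\le\varphi\le\beta$, with $\varphi(x_{\rm in})=0$ in the first layer and
    $\varphi(x_{\rm out})=\beta$ in the last;
  \item along an edge, $\varphi$ increases by at most the cost of that edge;
  \item $\sum_x(\varphi(x_{\rm out})-\varphi(x_{\rm in}))^+\le\mu(u)$.
  \end{compactitem}
  A residual distance is the difference between two optima, with and without an
  extra unit of flow from the source to the node in question. These optima, like
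  $\mu(u)$, are distances in a graph of bounded width whose vertices are subsets
  of layers. So they are computed by Lemma~\ref{lem:dist}.

  For a multiple $t\in[0,\beta)$ of $1/(P\sigma_k)$, let
  $Z_t=\{x:\varphi(x_{\rm in})\le t<\varphi(x_{\rm out})\}$. The average size of
  $Z_t$ is at most $r+\frac12$, so at least a fraction $1/(2r+2)$ of the values
  $t$ have $|Z_t|\le r$. Choose one of these at random, for each minimal narrow
  $u$. These intervals do not overlap. So the probability that $\varphi$ rises
  past the chosen $t$ along some edge of $f$, in some $u$, is
  $O(c(f)/\beta)\le1/2$. Suppose that this does not happen.

  Each of the $r$ disjoint paths of $f$ must then rise past $t$ at a vertex of
  $Z_t$. As $|Z_t|\le r$, each does so exactly once. Thus $Z_t$ consists of one
  vertex of each path. Along the path, $\varphi(x_{\rm in})\le t$ holds up to that
  vertex and fails after it. Let the \emph{zone} $[p,q]$ extend from the first to
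  the last layer that meets $Z_t$. Every layer strictly between $p$ and $q$ has
  vertices of both kinds. So each kind occupies at most $w-1$ vertices of such a
  layer.

  By Theorem~\ref{thm:paths} for width $w-1$, we can find representatives, for all
  ends and weights, of the paths from layer $p$ to $Z_t$ whose inner vertices have
  $\varphi(x_{\rm in})\le t$. Paths of length zero are allowed. For an $r$-set $U$
  in layer $p$, let $\mathrm{In}(U)$ be the union of all sums of $r$
  representatives that join $U$ bijectively to $Z_t$. Define $\mathrm{Out}(U')$
  in the same way, from $Z_t$ to an $r$-set $U'$ in layer $q$, using the vertices
  of the other kind.

  \emph{The scheme.} The zones divide the rest of $v$ into gaps, possibly of
  length zero. Partition each gap into the maximal dyadic intervals inside it that
  are wide or of length one. The parent of such an interval either is not inside
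  the gap, or contains the minimal narrow interval of an adjacent zone. So there
  are $O(\lambda)$ parts. To each part assign a matrix indexed by $r$-sets. Its
  entries are the unions of all tuples if the part has length one, and variables
  otherwise.

  For each gap, multiply the preceding vector $\mathrm{Out}$, these matrices, and
  the following vector $\mathrm{In}$. At the ends of $v$, select the $r$-sets of
  $\partial$ instead. The scheme is the sum of these products over all gaps.
  Following $f$ gives the required derivation.
\end{proof}

\paragraph{Refining a frame.} Given a frame on $v$, let $\cW[\beta]$ be the set
of elements of $\cW$ that are the weight of a flow of order $\ell$ and excess at
most $\beta$. Suppose that the frame is anchored and has level $k\le j$, and that
we have sets $Y,Y'$ with
\begin{equation}\label{eq:sand}
  \cW[b_k/J^2]\subseteq Y\subseteq\cW[b_k/J],\qquad
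  \cW[b_k/J^4]\subseteq Y'\subseteq\cW[b_k/J^3].
\end{equation}
Let $\cA=\{g\in\cT:\ell\wt(g)\in Y'\}$, and let $H'$ be the union of $\cA$. By
(F3), the tuples of $\cA$ have excess at most $a=b_k/J^3$. By
Lemma~\ref{lem:cat}(ii), $\cA$ contains every tuple of $\cT$ of excess at most
$2b_k/J^5$. So, by anchoring, $H'$ contains all tuples of excess at most
$b_k/J^5$, and in particular $f$. We may therefore use Lemma~\ref{lem:lin} and
its notation. Define the Bohr set of characters
\[
  \cB_k(Y)=\{\theta:\|\theta(y-y')\|\le\sigma_{k+1}/J\text{ for all }y,y'\in Y\},
\]
and let $\cB_k^\circ(Y)$ be the same set with half the radius.

\begin{lemma}\label{lem:step}
  There is $N_r=B^{O(1)}$ with the following property. Either $f$ $N_r$-dominates
  a tuple of $\cT$, or there is a translate of $\cB_k(Y)$ all of whose elements
  $\Theta'$ satisfy:
  \begin{compactenum}[(i)]
  \item $(H',c_{\Theta'}/\sigma_{k+1},\Theta')$ is a frame of level $k+1$ on $v$,
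    with excess function $e'$, say;
  \item a tuple with $e'\le b_{k+1}$ has $e\le3b_{k+1}$;
  \item if, on a dyadic subinterval of $v$, a set $\hat Y$ is contained in
    $\cW[b_{k+1}/J]$ for the new frame, then
    $\{\Theta'\}\cup\cB_k(Y)\subseteq\cB^\circ_{k+1}(\hat Y)$ and
    $|\cB_{k+1}(\hat Y)|\ge\frac12\sqrt B\,|\cB_k(Y)|$.
  \end{compactenum}
\end{lemma}
\begin{proof}
  Write $\sigma=\sigma_{k+1}$ and $b=b_{k+1}$. Apply Lemma~\ref{lem:farkas} with
  $\varepsilon=B^{-5}$ to the deviations of the tuples in $H'$ of excess at most
  $\kappa B$, and let $N_r$ be its bound. In its first case, $f$ $N_r$-dominates
  all these tuples, including those of $\cA$. Otherwise, it gives a character
  $\theta_0$ and a number $\mu$, with $|\theta_0|\le\mu\le\varepsilon$.

  By~\eqref{eq:lin}, these tuples satisfy $|e_{\theta_0}(g)|\le B|\theta_0|<1/2$.
  Hence $e_{\theta_0}(g)=\fr{\theta_0\dev(g)}$ for them, and
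  $0<\mu\le B|\theta_0|$. Put
  \[
    t=\Bigl\lfloor\frac{\sigma B}{J|\theta_0|}\Bigr\rfloor\ge B,\qquad
    \Theta'=b_0\Theta+t\theta_0+\theta_1\quad\text{with }\theta_1\in\cB_k(Y).
  \]
  For a small $h$ and $g_0\in\cA$, the set $Y$ contains both
  $\wt(h)+(\ell-1)\wt(g_0)$ and $\wt(f)+(\ell-1)\wt(g_0)$. Therefore
  $|\theta_1|\le\sigma/J$. By (F2), $\Theta'\dev(h)$ is congruent to
  $\sigma e(h)+te_{\theta_0}(h)+e_{\theta_1}(h)$, which has absolute value at most
  $\sigma B\le1/\lambda$. So Lemma~\ref{lem:lin}(iii) applies to $\Theta'$. On
  small tuples, and hence on all tuples in $H'$,
  \[
    e'=e+\psi_0+\psi_1,\qquad\text{where }\psi_0=te_{\theta_0}/\sigma
    \text{ and }\psi_1=e_{\theta_1}/\sigma .
  \]

  On small tuples, $|\psi_0|\le B/J$ and $|\psi_1|\le1$. On tuples with
  $e\le\kappa B$, we have $\psi_0\ge-t\varepsilon\mu/\sigma\ge-1$. On the other
  tuples, Lemma~\ref{lem:lin}(ii) with $\beta=B$ gives
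  $\psi_0\ge-\kappa(1+e/B)B/J\ge-e/4$. Finally, $|\psi_1|\le1+e^+/4$
  by~\eqref{eq:lin}. Thus all tuples in $H'$ satisfy
  \[
    e'\ge e-e^+/2-2 .
  \]
  This proves (ii), and (F1) for the new frame. Condition (F2) follows
  from~\eqref{eq:lin}.

  For (F3), let $g\sim g'$ have order at most $J$, with $e'(g)\le b$. Split both
  into tuples. Those of $g$ have $e'\le b+2(k+1)J$, and so $e\le3b$. Hence
  $e(g')=e(g)\le3Jb$ by (F3) for the old frame. By (F1), the tuples of $g'$ have
  $e\le J^2b=b_k/J^5$. So all the tuples involved lie in $H'$ and are small. It
  follows that $|e'(g)|,|e'(g')|\le2B$. These two values are congruent modulo
  $1/\sigma\ge B^3$, so they are equal.

  For (iii), an element of $\hat Y$ is the weight of a sum of $\ell$ tuples with
  $|e'|\le b$. Extended by $f$, such a tuple has $|e|\le3b$. So it is small and
  has $|\psi_0|\le5b$. Let $\theta$ be $\Theta'$, an element of $\cB_k(Y)$, or a
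  multiple $i\theta_0$ with $0\le i\le t$. Then, for $y,y'\in\hat Y$,
  \[
    \|\theta(y-y')\|\le10\ell b\sigma\le\sigma_{k+2}/(2J).
  \]
  This proves the inclusion, and shows that
  $i\theta_0+\cB_k(Y)\subseteq\cB_{k+1}(\hat Y)$. Let $i$ range over the multiples
  of $\lceil t/\sqrt B\rceil$ in $[0,t]$, of which there are at least
  $\frac12\sqrt B$. For two of them, $|(i-i')\theta_0|\ge\sigma\sqrt B/(2J)$,
  which exceeds $2\sigma/J$. So these translates are disjoint.
\end{proof}

\paragraph{Naming the cheap weights.} We now obtain the sets
in~\eqref{eq:sand}. A \emph{name} is a pair of integers $(s,y)$. It denotes the
set
\[
  Y(s,y)=\{x\in\cW:y-x\in(s-1)\cW\},
\]
which Lemma~\ref{lem:expr} computes from $v$, $\partial_v$, $s$ and $y$ alone.

We choose names by a covering argument in the style of Chang~\cite{chang},
together with random filters in the style of Valiant and Vazirani~\cite{vv}. A
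\emph{supply of filters} consists of $B\lambda^2$ independent random subsets of
$\{0,\dots,P\}$ for each density $2^{-m}$ with $1\le m\le\log_2P+2$. Within a
filter, elements are included independently.

\begin{lemma}\label{lem:name}
  Take an anchored frame of level $k\le j$, and let
  $\beta\in\{b_k/J^2,b_k/J^4\}$. With probability $1-2^{-\Omega(\lambda^2)}$, a
  supply contains a filter $\Phi$ for which there are a name $(s,y)$ and a number
  $\beta'$, with $s\le\lambda^2/3$ and $\beta\le\beta'\le J\beta/\lambda^2$, such
  that
  \[
    y\in s\cW[\beta'],\qquad \Phi\cap s\cW[\lambda^2\beta']=\{y\},\qquad
    \cW[\beta]\subseteq Y(s,y)\subseteq\cW[J\beta].
  \]
\end{lemma}
\begin{proof}
  By anchoring, $\cW[\beta]$ is nonempty. Choose a maximal subset of it in which
  distinct subsets of equal size have distinct sums. It has at most $D=5\lambda$
  elements. Let $y_0\in D\cW[\beta]$ be their sum, padded with copies of one of
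  them. By maximality, every $x\in\cW[\beta]$ is the sum of some $m+1$ distinct
  elements of this subset minus the sum of some $m$. So $y_0-x\in(D-1)\cW$.

  Put $S_i=(iD)\cW[\lambda^{2i}\beta]$ for $1\le i\le j+1$. As $|S_{j+1}|\le P$,
  some $i\le j$ has $|S_{i+1}|\le B|S_i|$. Take $s=(i+1)D$ and
  $\beta'=\lambda^{2i}\beta$, so that
  $y_0+S_i\subseteq s\cW[\beta']\subseteq S_{i+1}=s\cW[\lambda^2\beta']$. Consider
  a filter of density between $1/(4|S_{i+1}|)$ and $1/(2|S_{i+1}|)$. With
  probability at least $1/(8B)$, it meets $S_{i+1}$ in a single point $y$, and
  this point lies in $y_0+S_i$. So, with the stated probability, some filter does
  so.

  The choice of $y_0$ gives $\cW[\beta]\subseteq Y(s,y)$. Conversely, let
  $x\in Y(s,y)$. Some flow of order $\ell$ and weight $x$ is part of a flow of
  order $s\ell\le J$ and weight $y$. By (F3), the latter has excess at most
  $s\beta'$. By (F1), the former has excess at most $s\beta'+2kJ\le J\beta$.
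\end{proof}

We can now assemble the circuit, which will also complete the proofs of
Theorems~\ref{thm:main} and~\ref{thm:paths}.

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
  For every $0\le k\le j$ and every dyadic $v$, draw independently two supplies
  of filters, $\lambda^2$ random strings for Lemma~\ref{lem:cut}, and a uniform
  number in $[0,1]$, to polynomially many bits, for each character. Given $Y$,
  the \emph{net} of $(k,v)$ consists of the characters whose number is at most
  $\lambda^2/|\cB_k(Y)|$. By Chernoff's bound, with probability
  $1-2^{-\Omega(\lambda^2)}$, every translate of $\cB_k(Y)$ contains between $1$
  and $2\lambda^2$ points of the net.

  \emph{Records.} An \emph{item of level $0$} consists of an interval, an
  $r$-boundary and the index of a random string. Its scheme is given by
  Lemma~\ref{lem:cut}, applied at level $1$ to $G$ with zero costs. An \emph{item
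  of level $k\ge1$} also contains two names and a character $\Theta'$. The names
  denote sets $Y,Y'$, and so determine $\cA$ and $H'$. The scheme of the item is
  given by Lemma~\ref{lem:cut}, applied at level $k+1$ to $H'$ with costs
  $c_{\Theta'}/\sigma_{k+1}$; it is void if these data are undefined. Thus the
  scheme is computed in $\NC$ from the item alone. A \emph{record} is a sequence
  of items of levels $0,1,\dots,k$, with $k\le j$, on nested intervals.

  Let $\cR$ be a set of polynomially many records, closed under prefixes. For
  $R\in\cR$, define an expression $E(R)$ from the scheme of its last item. Each
  variable $(u,\partial)$ is replaced by the union of $\cT(u,\partial)$ and of all
  $E(R')$, where $R'\in\cR$ extends $R$ by one item on $(u,\partial)$. Every
  derivation yields a flow with the intended boundary, and the depth is
  $O(j\log\lambda)$.

  A branch is specified by a record, one of $\lambda^{O(1)}$ occurrences of a
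  variable at each level, and a final leaf. So there are polynomially many
  branches, and they can be listed in $\NC$ from $\cR$. For every record of $\cR$
  with a single item and every weight, the circuit lists the flow found by
  Lemma~\ref{lem:expr}, if any. It remains to choose $\cR$.

  \emph{The records of $f$.} We define them from the top down. Begin with
  $(v_0,\partial_{v_0})$, the frame $(G,0,0)$, and a random string that gives a
  good scheme. Fix a derivation witnessing this. Each of its variables
  $(v,\partial_v)$ carries an anchored frame, whose level $k$ is initially $1$.
  Choose two names for this frame by Lemma~\ref{lem:name}, so that~\eqref{eq:sand}
  holds, and apply Lemma~\ref{lem:step}.

  If $f$ $N_r$-dominates a tuple of $\cT$, we stop at this variable. Otherwise, we
  choose $\Theta'$ in the net and in the translate given by
  Lemma~\ref{lem:step}, and a random string that gives a good scheme for the new
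  frame. We append the resulting item to the record, and continue with the
  variables of a witnessing derivation.

  By Lemma~\ref{lem:step}(iii), the Bohr sets along a record grow by a factor of
  at least $\frac12\sqrt B$ per level. Since $(\frac12\sqrt B)^j>P$, we stop at
  level $j$ at the latest. Each pair $(k,v)$ is met at most once, and each choice
  uses random bits that are independent of the earlier choices. So all the choices
  are possible with probability at least $1/2$. Domination is preserved when flows
  on consecutive intervals are concatenated. Hence, if $\cR$ contains the records
  of $f$, the expression for $(v_0,\partial_{v_0})$ derives a flow that $f$
  $N_r$-dominates. The listed flow of the same weight is then $N_r$-dominated as
  well.

  \begin{claim*}
    Every record of $f$ has a description of $O(\lambda)$ bits from which it can be
    decoded in $\NC$, given $G$ and the random bits.
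  \end{claim*}

  Let the record have levels $0,\dots,k$. Write $v_i$ for its intervals, and, for
  $i\ge1$, write $Y_i$ for the set $Y$ and $\Theta_{i+1}$ for the character of its
  item of level $i$. The description contains:
  \begin{compactitem}
  \item $v_k$, the depths of the other intervals, the boundaries, and the indices
    of the random strings;
  \item for each of the $2k$ names $(s,y)$, the number $s$ and the index of its
    filter;
  \item the sum of the $2k$ numbers $y$;
  \item $\Theta_{k+1}$ and, for $1\le i<k$, the rank of $\Theta_{i+1}$ among the
    points of the net of $(i,v_i)$ that lie in $\cB^\circ_{i+1}(Y_{i+1})$.
  \end{compactitem}
  The first three parts take $O(\lambda+j\log B)=O(\lambda)$ bits. For the last,
  Lemma~\ref{lem:step}(iii) shows that the ranks are defined. It also shows that
  the translates of $\cB_i(Y_i)$ by the points being ranked lie in
  $\cB_{i+1}(Y_{i+1})$. These translates cover no character more than $2\lambda^2$
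  times. So the rank is at most $2\lambda^2|\cB_{i+1}(Y_{i+1})|/|\cB_i(Y_i)|$.
  These ratios telescope, and the ranks take $O(\log P+j\log\lambda)=O(\lambda)$
  bits in all.

  To decode, we look for one number in each of the $2k$ sets $\Phi\cap s\cW$, with
  the prescribed sum. Lemma~\ref{lem:expr} finds such numbers, and we show that
  they are unique. Order the names by level, with $Y$ before $Y'$. Suppose that
  another solution first differs from ours at the name $(s,y)$, where it takes the
  value $\tilde y$. Let this name have level $i$, filter $\Phi$ and parameters
  $\beta,\beta'$. Discard the earlier names from both solutions.

  Realize our remaining numbers by the flows provided by Lemma~\ref{lem:name}.
  Realize those of the other solution by writing them as sums of elements of the
  appropriate sets $\cW$, and choosing a flow of order $\ell$ for each summand.
  Extend all these flows by $f$ to $v_i$ and add them up. We obtain two equivalent
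  flows, of order at most $2j\lambda^2\ell\le J$.

  We bound the excess of ours in the frame of level $i$. A tuple that comes from a
  level $i'>i$ has excess at most $b_{i'}$ in its own frame. By repeated use of
  Lemma~\ref{lem:step}(ii), it has excess at most $3b_{i+1}$ at level $i$. These
  tuples contribute at most $3Jb_{i+1}\le b_i/J^5$. If the second name of level $i$
  comes after $(s,y)$, it contributes at most $b_i/J^3$, and in that case
  $\beta=b_i/J^2$. So our flow has excess at most $s\beta'+\beta\le b_i$.

  By (F3), the other flow has the same excess. By (F1), each of the $s$ flows
  realizing $\tilde y$ has excess at most $s\beta'+\beta+2iJ\le\lambda^2\beta'$.
  Hence $\tilde y\in\Phi\cap s\cW[\lambda^2\beta']=\{y\}$, a contradiction.

  All the names are thus recovered at once. From them we compute, in parallel, the
  sets $Y_i$, then the Bohr sets and the nets, and then the characters. This
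  proves the claim.

  Let $\cR$ consist of the records decoded from all strings of the length given by
  the claim, together with their prefixes. This set has polynomial size and does
  not depend on $f$. The whole construction is a bounded number of $\NC$ stages.
  It lists only flows of $G$, and it succeeds for each $G$, $v_0$ and $f$ with
  probability at least $1/2$. Removing the randomness proves the proposition, with
  $N_r=B^{O(1)}=n^{O(1/j)}$.
\end{proof}

\section{Discussion}

The hardest PA languages are exactly as hard, under nonuniform reductions, as
the hardest regular languages. In particular, no PA language is hard for
$\mathrm L$ or $\mathrm{NL}$ under $\NC$ reductions, unless that class has
circuits of logarithmic depth. Semilinearity was not used in the proof of
Theorem~\ref{thm:main}, which holds for arbitrary constraints
$C\subseteq\mathbb N^d$.

Our circuits are nonuniform because random choices are fixed in them. We do not
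know whether the theorem holds for uniform $\NC$. The proof also leaves
the counting problem open: it preserves which weights occur, but not how often.
So it does not decide whether $\#\NC$ has logarithmic depth, and it does not cover
the deterministic affine Parikh automata of~\cite{affine,ckm}. Finally, the
inductions on the width and on the number of disjoint paths are specific to
words, and we leave open the corresponding question for Parikh automata on
trees.

\end{document}
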